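# Truth values as exit times: a short proof of the Coniglio–Toledo theorem for da Costa's logics $C_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coniglio and Toledo proved that da Costa's paraconsistent logic $C_n$ is characterized by a restricted non-deterministic matrix with $n+2$ values, and that this matrix decides $C_n$ both by truth tables and by tableaux. We give a short, self-contained proof of all three statements. The value of a formula $\alpha$ is defined as the time at which the sequence $\alpha,\alpha^\circ,\alpha^{\circ\circ},\dots$ first leaves a maximal theory. The restrictions on valuations then hold by definition. The only outside facts used are the deduction theorem and Zorn's lemma.

## 1. Introduction

### Previous results

The logics $C_n$, $n\ge1$, were introduced by da Costa [3] and proved decidable by Fidel [6]. Da Costa and Alves [4] proposed a semantics of bivaluations, and Loparić and Alves [8] proved completeness for a corrected version of it. Avron [1] showed that $C_1$ has no finite characteristic non-deterministic matrix, and gave an infinite one.

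Coniglio and Toledo [2] showed that $n+2$ values suffice for $C_n$ if the set of valuations is restricted, and derived two decision procedures. This is the central theorem of Toledo's thesis [10, Chapter 5], and it is the theorem proved here. The other topics of the thesis are not discussed. The recent provers of Leme, Olarte and Pimentel [7] are built on this semantics.

The only earlier proof that I know is that of [2, 10]. It imports the Loparić–Alves completeness theorem, encodes truth values as Boolean $(n+1)$-tuples, and translates between bivaluations and tuple-valued valuations in both directions. Each decision procedure then needs a further multi-case construction.

### What is new

The theorem is unchanged. The contribution is its proof, which rests on two points.

1. Given a maximal theory $\Delta$, the whole countermodel is the single formula
$$v(\alpha)=\min\{k\ge 0:\alpha^k\notin\Delta\},$$
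where $\alpha^k$ is the $k$-th iterated consistency formula. This removes the bivaluations, the tuples, both translations and the appeal to [8].
2. Each restriction can be read as a constraint on one formula in terms of its proper subformulas, and these constraints can always be met. Both decision procedures then follow by ordinary recursion on formulas.

### Credit for ideas

Reading a valuation off a maximal theory is the standard Lindenbaum method, used for non-deterministic matrices in [1]. Coniglio and Toledo already observe that their tuples contain at most one zero, and they compute how values descend along $\alpha^1,\alpha^2,\dots$. Here that descent is taken as the definition. Values that count down under iterated negation are used by Drozdowska and Pawlowski [5] for a different hierarchy, due to Ciuciura. The tableau argument follows the usual pattern of Smullyan [9].

## 2. The theorem

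### The calculus

Fix $n\ge1$. Formulas are built from variables by $\neg,\wedge,\vee,\to$. Put
$$\alpha^\circ=\neg(\alpha\wedge\neg\alpha),\qquad \alpha^0=\alpha,\qquad \alpha^{k+1}=(\alpha^k)^\circ,\qquad \alpha^{(n)}=\alpha^1\wedge\dots\wedge\alpha^n .$$

The only rule of $C_n$ is modus ponens, and $\vdash$ denotes derivability. The axioms are those of positive intuitionistic logic:

- (A1) $\alpha\to(\beta\to\alpha)$
- (A2) $(\alpha\to(\beta\to\gamma))\to((\alpha\to\beta)\to(\alpha\to\gamma))$
- (A3–A5) $\alpha\to(\beta\to\alpha\wedge\beta)$, $\ \alpha\wedge\beta\to\alpha$, $\ \alpha\wedge\beta\to\beta$
- (A6, A7) $\alpha\to\alpha\vee\beta$, $\ \beta\to\alpha\vee\beta$
- (A8) $(\alpha\to\gamma)\to((\beta\to\gamma)\to(\alpha\vee\beta\to\gamma))$

together with:

- (em) $\alpha\vee\neg\alpha$
- (cf) $\neg\neg\alpha\to\alpha$
- (bc) $\alpha^{(n)}\to(\alpha\to(\neg\alpha\to\beta))$
- (p) $\alpha^{(n)}\wedge\beta^{(n)}\to(\alpha\ast\beta)^{(n)}$, for $\ast\in\{\wedge,\vee,\to\}$

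### The matrix

Let
$$V=\{0,1,\dots,n,\infty\},\qquad I=\{1,\dots,n\},\qquad D=V\setminus\{0\}.$$
The values $0$, $k\in I$ and $\infty$ are called $F_n$, $t^n_{k-1}$ and $T_n$ in [2, 10]. Up to this renaming, the definitions below are theirs.

The following tables list the permitted values of a compound formula. The first argument indexes the rows, and the entries $0$ and $\infty$ stand for singletons.

$$
\begin{array}{c|c}&\neg\\\hline 0&\infty\\ I&D\\ \infty&0\end{array}\qquad
\begin{array}{c|ccc}\wedge&0&I&\infty\\\hline 0&0&0&0\\ I&0&D&D\\ \infty&0&D&\infty\end{array}\qquad
\begin{array}{c|ccc}\vee&0&I&\infty\\\hline 0&0&D&\infty\\ I&D&D&D\\ \infty&\infty&D&\infty\end{array}\qquad
\begin{array}{c|ccc}\to&0&I&\infty\\\hline 0&\infty&D&\infty\\ I&0&D&D\\ \infty&0&D&\infty\end{array}
$$

The *restrictions* are:

- (R1) if $v(\alpha)=1$, then $v(\alpha\wedge\neg\alpha)=\infty$;
- (R2) if $2\le v(\alpha)\le n$, then $v(\alpha\wedge\neg\alpha)\in I$;
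- (R3) if $2\le v(\alpha)\le n$, then $v(\alpha^\circ)=v(\alpha)-1$.

Let $S$ be a set of formulas closed under subformulas. A *row* on $S$ is a map $v:S\to V$ that obeys the tables and the restrictions whenever the formulas involved lie in $S$. A *valuation* is a row on the set of all formulas.

Under $v$, a formula $\alpha$ is *true* if $v(\alpha)\neq0$, and *classical* if $v(\alpha)\in\{0,\infty\}$. Write $\Gamma\vDash\varphi$ if every valuation that makes all of $\Gamma$ true makes $\varphi$ true.

### The tableaux

A *signed formula* is a pair $a{:}\chi$ with $a\in V$. A *tableau for* $\varphi$ is a finite tree grown from $0{:}\varphi$ by the rules below. The rule for $a{:}\chi$ splits a branch containing $a{:}\chi$ into the listed alternatives. A set used as a sign abbreviates one alternative for each choice of an element.

| $\chi$ | $a=0$ | $a\in I$ | $a=\infty$ |
|---|---|---|---|
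| $\neg\alpha$ | $\infty{:}\alpha$ | $I{:}\alpha$ | $0{:}\alpha$ or $I{:}\alpha$ |
| $\alpha\wedge\beta$ | $0{:}\alpha$ or $0{:}\beta$ | $(I{:}\alpha,\ D{:}\beta)$ or $(\infty{:}\alpha,\ I{:}\beta)$ | $(D{:}\alpha,\ D{:}\beta)$ |
| $\alpha\vee\beta$ | $(0{:}\alpha,\ 0{:}\beta)$ | $I{:}\alpha$ or $I{:}\beta$ | $D{:}\alpha$ or $D{:}\beta$ |
| $\alpha\to\beta$ | $(D{:}\alpha,\ 0{:}\beta)$ | $(I{:}\alpha,\ \infty{:}\beta)$ or $I{:}\beta$ | $0{:}\alpha$ or $D{:}\beta$ |

A branch is *closed* if it contains one of the following:

- (i) one formula with two different signs;
- (ii) $1{:}\alpha$ and $a{:}(\alpha\wedge\neg\alpha)$ with $a\in I$;
- (iii) $k{:}\alpha$ with $2\le k\le n$, and either $\infty{:}(\alpha\wedge\neg\alpha)$ or $a{:}\alpha^\circ$ with $a\ne k-1$.

A branch is *saturated* if it contains an alternative for each of its compound signed formulas. A tableau is *closed* if all its branches are closed, and *complete* if each branch is closed or saturated.

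> **Theorem** (Coniglio–Toledo). Let $n\ge 1$.
>
> **(a)** For every set of formulas $\Gamma$ and every formula $\varphi$, $\ \Gamma\vdash\varphi$ if and only if $\Gamma\vDash\varphi$.
>
> **(b)** Every row extends to a valuation. Consequently, $\Gamma\vdash\varphi$ if and only if every row on the subformulas of $\Gamma\cup\{\varphi\}$ that makes $\Gamma$ true makes $\varphi$ true. For finite $\Gamma$, this is a finite test.
>
> **(c)** A complete tableau for $\varphi$ can be built in finitely many steps. The following are equivalent: $\vdash\varphi$; every complete tableau for $\varphi$ is closed; some tableau for $\varphi$ is closed.

By the deduction theorem and (A3–A5), part (c) also decides $\gamma_1,\dots,\gamma_m\vdash\varphi$: apply it to $\gamma_1\wedge\dots\wedge\gamma_m\to\varphi$.

## 3. Proof of (a)

A map $v$ from formulas to $V$ is a valuation exactly when it satisfies these four conditions:

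- **(V1)** The truth of $\alpha\wedge\beta$, $\alpha\vee\beta$ and $\alpha\to\beta$ is given by the two-valued truth tables.
- **(V2)** $\neg\alpha$ is true if and only if $v(\alpha)\ne\infty$.
- **(V3)** A compound formula whose immediate subformulas are classical is classical.
- **(V4)** If $v(\alpha)\in I$, then $v(\alpha^\circ)=v(\alpha)-1$.

Indeed, (V1)–(V3) are the tables put into words. By the negation table, $v(\alpha^\circ)=0$ if and only if $v(\alpha\wedge\neg\alpha)=\infty$, and $v(\alpha^\circ)\in I$ implies $v(\alpha\wedge\neg\alpha)\in I$. So, given the tables, (V4) is equivalent to (R1)–(R3).

### Soundness

Let $v$ be a valuation. If $\alpha$ is classical, then $\alpha\wedge\neg\alpha$ is false, so $v(\alpha^\circ)=\infty$. Iterating, $v(\alpha^k)=\infty$ for all $k\ge1$. If instead $v(\alpha)=m\in I$, then $v(\alpha^m)=0$ by (V4). Hence
$$\alpha^{(n)}\text{ is true}\iff\alpha\text{ is classical}.$$

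So (p) is true by (V3), and (bc) is true because a classical formula is never true together with its negation. If $\alpha$ is false, then $v(\neg\alpha)=\infty$ and $v(\neg\neg\alpha)=0$, so (em) and (cf) are always true. By (V1), axioms (A1)–(A8) are true and modus ponens preserves truth. Thus $\Gamma\vdash\varphi$ implies $\Gamma\vDash\varphi$.

### Completeness

Suppose $\Gamma\nvdash\varphi$. Since derivations are finite, Zorn's lemma gives a maximal $\Delta\supseteq\Gamma$ with $\Delta\nvdash\varphi$. By maximality, $\Delta$ is closed under $\vdash$.

A conjunction therefore lies in $\Delta$ exactly when both conjuncts do. A disjunction lies in $\Delta$ exactly when some disjunct does: if $\alpha,\beta\notin\Delta$, then maximality and the deduction theorem put $\alpha\to\varphi$ and $\beta\to\varphi$ in $\Delta$, so $\alpha\vee\beta\notin\Delta$ by (A8). In particular, (em) gives
$$\alpha\notin\Delta\ \Longrightarrow\ \neg\alpha\in\Delta. \tag{1}$$

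Define
$$v(\alpha)=\min\{k\ge0:\alpha^k\notin\Delta\},\qquad\text{with }\min\emptyset=\infty .$$
Then $v(\alpha)\ne0$ if and only if $\alpha\in\Delta$. So $v$ makes $\Gamma$ true and $\varphi$ false, and it remains to show that $v$ is a valuation.

For each $\alpha$ there are two possibilities.

- *Suppose $\alpha\wedge\neg\alpha\in\Delta$.* Then $\alpha\in\Delta$, and $\alpha^{(n)}\notin\Delta$ by (bc) with $\beta=\varphi$. Hence $1\le v(\alpha)\le n$.
- *Suppose $\alpha\wedge\neg\alpha\notin\Delta$.* Then $\alpha^\circ\in\Delta$ by (1), and $\neg(\alpha^\circ)=\neg\neg(\alpha\wedge\neg\alpha)\notin\Delta$ by (cf). So $\alpha^\circ$ falls under this same case. By induction, $\alpha^k\in\Delta$ for all $k\ge1$. Hence $\alpha^{(n)}\in\Delta$ and $v(\alpha)\in\{0,\infty\}$.

Thus $v$ takes its values in $V$, and
$$\alpha\text{ is classical}\iff\alpha\wedge\neg\alpha\notin\Delta\iff\alpha^{(n)}\in\Delta. \tag{2}$$

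The four conditions now follow.

**(V1).** Conjunction and disjunction were treated above. If $\alpha\in\Delta$, then $\alpha\to\beta\in\Delta$ exactly when $\beta\in\Delta$, by modus ponens and (A1). If $\alpha\notin\Delta$, then $\neg\alpha,\alpha^{(n)}\in\Delta$ by (1) and (2). So $\Delta,\alpha\vdash\beta$ by (bc), and $\alpha\to\beta\in\Delta$.

**(V2).** For $\alpha\notin\Delta$ this is (1). For $\alpha\in\Delta$ it is the first equivalence in (2).

**(V3).** For the binary connectives, use (p) and (2). If $\neg\alpha$ is not classical, then $\neg\alpha,\neg\neg\alpha\in\Delta$ by (2). So $\alpha\wedge\neg\alpha\in\Delta$ by (cf), and $\alpha$ is not classical.

**(V4).** This holds by the definition of $v$, because $(\alpha^\circ)^k=\alpha^{k+1}$. ∎

## 4. Proof of (b)

Every table condition and every restriction constrains the value of one formula $\chi$ in terms of the values of its proper subformulas. For (R1) and (R2), $\chi=\alpha\wedge\neg\alpha$. For (R3), $\chi=\alpha^\circ$. Given a row $v$ on the proper subformulas of $\chi$, call a value *admissible for* $\chi$ if it meets all the constraints on $\chi$.

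> **Lemma.** An admissible value always exists. If a restriction applies to $\chi$, then the table entry for $\chi$ is $D$.

*Proof.* Variables are unconstrained, table entries are nonempty, and at most one restriction applies to $\chi$.

If (R1) or (R2) applies, then $v(\alpha)\in I$ and so $v(\neg\alpha)\in D$. The entry for $\alpha\wedge\neg\alpha$ is then $D$. If (R3) applies, then $v(\alpha\wedge\neg\alpha)\in I$ by (R2), so the entry for $\alpha^\circ$ is $D$. In each case the restriction allows a nonempty subset of $D$. ∎

To extend a row, proceed by recursion on the length of formulas and give each formula outside its domain an admissible value. The result is a valuation. Conversely, every valuation restricts to a row on any set closed under subformulas. The rest of (b) now follows from (a). ∎

## 5. Proof of (c)

The rules produce only signed subformulas of $\varphi$, of which there are finitely many. Expanding each compound signed formula once per branch therefore gives a complete tableau in finitely many steps.

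The rules are the tables read backwards. Comparing the two shows:

> **(E)** Given values for the immediate subformulas of $\chi$, the table entry for $\chi$ contains $a$ if and only if these values agree with some alternative in the rule for $a{:}\chi$.

By (a), it suffices to prove the following two claims.

**If a valuation $v$ has $v(\varphi)=0$, then no tableau for $\varphi$ is closed.** By (E), every rule application preserves the existence of a branch whose signs all agree with $v$. Such a branch is not closed, since $v$ is a function satisfying (R1)–(R3).

**If a tableau for $\varphi$ has a saturated branch $B$ that is not closed, then some valuation has $v(\varphi)=0$.** Define $v$ by recursion on length. If $\chi$ does not occur on $B$, give it any admissible value. If $a{:}\chi$ lies on $B$, put $v(\chi)=a$; this is unambiguous by (i). We check, as part of the recursion, that $a$ is admissible.

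If $\chi$ is a variable, there is nothing to check. Otherwise $a$ lies in the table entry for $\chi$, by saturation and (E).

Now suppose that a restriction applies, so that $\chi$ is $\alpha\wedge\neg\alpha$ or $\alpha^\circ$, with $v(\alpha)\in I$. In both cases $\alpha\wedge\neg\alpha$ occurs on $B$, because every alternative for a negation signs the negated formula. Its sign is nonzero, because its table entry is $D$ by the Lemma. Every alternative for a conjunction with nonzero sign signs both conjuncts, so $v(\alpha){:}\alpha$ lies on $B$. A violation of (R1) would therefore close $B$ by (ii), and a violation of (R2) or (R3) would close it by (iii). So $a$ is admissible.

Hence $v$ is a valuation. Since $0{:}\varphi$ lies on $B$, we have $v(\varphi)=0$. ∎

## 6. Comparison with the earlier proof

| Step | Proof in [10, §§5.3–5.4] | This proof |
|---|---|---|
| Link to the calculus | Imported from [8], through bivaluations defined by eight clauses | Proved directly from the axioms |
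| Origin of the $n+2$ values | Classification of Boolean $(n+1)$-tuples | The two cases leading to (2) |
| Soundness and completeness | A four-case induction on iterates, and two translation lemmas checked case by case | Conditions (V1)–(V4), the last true by definition in the countermodel |
| Truth tables | A simultaneous recursion on $\alpha$, $\neg\alpha$, $\alpha\wedge\neg\alpha$ and $\alpha^\circ$, with nested cases | Ordinary recursion, using the Lemma |
| Tableaux | Hintikka sets with sixteen clauses, and a second simultaneous recursion whose verification is partly left to the reader | Property (E) and the same Lemma |

The exit-time formula also explains the shape of the matrix. There are $n+2$ values because the sequence $\alpha^0,\alpha^1,\dots$ either leaves a maximal theory by time $n$ or never leaves it. The restrictions say that deleting the first term of this sequence lowers a positive finite exit time by one.
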